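\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Closed geodesics on contact manifolds]{Riemannian approximation and closed sub-riemannian geodesics on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Mondino proved that every compact contact sub-riemannian manifold carries a closed geodesic. We give a short, finite-dimensional proof of their theorem.

In the first part we construct a single family of horizontal loops which, through the classical min-max on geodesic polygons, produces closed geodesics of uniformly bounded length for all riemannian extensions of the metric. In the second part we use contact vector fields to bound the momentum of these geodesics. As the extensions degenerate, a subsequence converges to a periodic orbit of the sub-riemannian geodesic flow.
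\end{abstract}

\maketitle

\section{Introduction}

\subsection{Closed sub-riemannian geodesics}
Let $M$ be a compact manifold without boundary, of dimension $2n+1\geq 3$, let $\Delta\subset TM$ be a contact distribution, not necessarily coorientable, and let $g$ be a smooth scalar product on $\Delta$. Curves and vector fields tangent to $\Delta$ are called \emph{horizontal}. A \emph{closed sub-riemannian geodesic} is a non-constant horizontal loop of constant speed whose sufficiently short arcs minimize length among horizontal curves with the same endpoints. The purpose of this paper is to give a simple proof of the following theorem of Lerario and Mondino \cite{LM}, the contact version of the Lyusternik--Fet theorem \cite{LF}.

\begin{thmi}[Existence of a closed geodesic]
Every compact contact sub-riemannian manifold carries a closed sub-riemannian geodesic, which is the projection of a periodic trajectory of the sub-riemannian Hamiltonian.
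\end{thmi}

The proof in \cite{LM}, the only one we know of in this generality, is a min-max on the space of horizontal $W^{1,2}$ loops. This space is singular along the constant loops, and two substantial steps are needed. The first determines its homotopy type by showing that the base-point map is a Hurewicz fibration. The second establishes a Palais--Smale condition near the singular set, by means of a normal form for the metric. These results have their own interest, and we neither use nor reprove them.

\subsection{Riemannian approximation and the momentum estimate}
Our proof does not involve any space of horizontal curves. After passing to a double cover we have $\Delta=\ker\alpha$, with Reeb field $R$. We extend $g$ to a riemannian metric $g_\eps$ for which $R$ is orthogonal to $\Delta$ and has squared norm $1/\eps$. A horizontal loop has the same length for all these metrics. Hence one topologically non-trivial family of horizontal loops gives, by the classical min-max, a closed geodesic for each $g_\eps$, of length bounded independently of $\eps$.

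The difficulty is to let $\eps\to0$. The unit level of the sub-riemannian Hamiltonian is not compact, because the \emph{Reeb momentum} $h_R(\lambda)=\langle\lambda,R\rangle$ is unbounded on it. The geodesics might therefore spiral faster and faster and collapse to a point. The following estimate excludes this.

\begin{thmi}[The momentum estimate]
There are constants $c,C>0$ such that, for all $\eps\in(0,1]$, every unit speed closed geodesic of $g_\eps$ of length $T$ satisfies $T\geq c$ and $|h_R|\leq C(1+T)$.
\end{thmi}

The estimate comes from differentiating $\langle\lambda,Y\rangle$ along the geodesic, where $Y$ is a vector field preserving $\Delta$. If $Y$ is the dilation of a Darboux chart the derivative is positive, so a closed geodesic cannot have small diameter. For a general $Y$ the derivative is bounded, and this forces a geodesic with large momentum to have small diameter.

\begin{remark}[Related work]
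Riemannian approximation is a standard tool in the subject, see \cite{Gromov, Montgomery}. The min-max on polygons goes back to Birkhoff \cite{Birkhoff}, see also \cite{LF, Bott}. That families of loops can be made horizontal is known in much stronger forms \cite{Sarychev, Ge93, BL, LM}; we prove the little we need with the conjugated flows familiar from the orbit theorem \cite{Sussmann}.

The use of dilations is also borrowed. They underlie the treatment of constant loops in the Palais--Smale argument of \cite{LM}, and Le Donne and Paddeu \cite{LP} pair the covector with the dilation field to show that Carnot groups have no normal geodesic loops. Lemma \ref{lem:small} is a local version of their argument, uniform in $\eps$. In dimension three, sub-riemannian geodesics with large momentum are described precisely in \cite{CHT}, and closed ones are constructed near non-degenerate periodic Reeb orbits in \cite{CdV}. For an earlier variational study of closed geodesics on fat principal bundles see \cite{Ge91}. What we add is the uniform momentum estimate, which reduces the theorem to the riemannian one.
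\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:general} contains the riemannian min-max (Proposition \ref{prop:minmax}) and the construction of horizontal families (Proposition \ref{prop:horizontal}). The contact geometry is in Section \ref{sec:contact}: the momentum estimate is Theorem \ref{thm:estimate} and the existence result is Theorem \ref{thm:main}. Besides elementary riemannian geometry and topology, we quote only Darboux's theorem and the local minimality of normal geodesics.

\section{General theory}\label{sec:general}
In this section $M$ is compact and connected, and $(\Delta,g)$ is a sub-riemannian structure such that horizontal vector fields and their first brackets span $TM$. Contact distributions have this property.

\subsection{The Hamiltonian}\label{sec:ham}
For a vector field $Y$ and a covector $\lambda\in T^*M$ we put $h_Y(\lambda)=\langle\lambda,Y\rangle$, and we write $|\lambda|_\Delta$ for the norm of $\lambda|_\Delta$. Multiplying finitely many local orthonormal frames of $\Delta$ by cut-off functions whose squares add up to one, we obtain global horizontal fields $X_1,\dots,X_l$ which span $\Delta$ and satisfy
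\[
|X_i|\leq 1,\qquad |\lambda|_\Delta^2=\sum_{i=1}^l h_{X_i}(\lambda)^2 .
\]
The sub-riemannian Hamiltonian is $H=\frac12|\lambda|^2_\Delta$. A trajectory of $H$ on the level $\{H=\frac12\}$ projects to a unit speed horizontal curve whose sufficiently short arcs are length minimizing \cite[Theorem 1.14]{Montgomery}. It is therefore enough to find a periodic trajectory on this level.

\subsection{Essential families and the riemannian min-max}
Let $S^1=\R/\Z$. A \emph{family of loops} is a continuous map $\phi:K\times S^1\to M$, where $K$ is a compact metric space. We call it \emph{essential} if it is not homotopic to a map which factors through the projection onto $K$. We will use repeatedly that two maps into a compact riemannian manifold are homotopic if their pointwise distance is less than the injectivity radius.

The two statements in this subsection are classical; we include the proofs for completeness.

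\begin{lemma}\label{lem:essential}
There exists an essential family of loops in $M$.
\end{lemma}

\begin{proof}
If $\pi_1(M)\neq0$, take a single non-contractible loop. Otherwise $M$ is orientable, so there is a least $k\geq2$ with $H_k(M;\Z)\neq0$. By the Hurewicz theorem some map $S^k\to M$ is nonzero on $H_k$. Compose it with a map $S^{k-1}\times S^1\to S^k$ of degree one. The resulting family is nonzero on $H_k$, whereas any map factoring through $S^{k-1}$ is zero on $H_k$.
\end{proof}

\begin{prop}\label{prop:minmax}
Let $M$ be endowed with a riemannian metric, and let $\phi$ be an essential family whose loops are all $L$-Lipschitz. Then there is a non-constant closed geodesic of length at most $L$.
\end{prop}

\begin{proof}
Let $d$ be the distance and $r$ the injectivity radius, and fix $N\geq2$ with $2L/\sqrt N<r$. For $x\in M^N$, with indices modulo $N$, set
\[
E(x)=N\sum_{j=1}^N d(x_j,x_{j+1})^2,\qquad P=\{E\leq L^2\}.
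\]
On the compact set $P$ we have $d(x_j,x_{j+1})<r/2$. Thus $E$ is smooth near $P$, and each $x\in P$ determines a geodesic polygon $c_x:S^1\to M$ with $c_x(j/N)=x_j$, which depends continuously on $x$ and has length at most $\sqrt{E(x)}$. The gradient of $E$ with respect to $x_j$ is twice the difference between the incoming and outgoing velocities at $x_j$. So if $x$ is critical, $c_x$ is a closed geodesic of length $\sqrt{E(x)}$.

For $\theta\in K$ the point $x(\theta)=(\phi(\theta,j/N))_j$ lies in $P$. The family $c_{x(\theta)}$ is within distance $2L/N<r$ of $\phi$, hence homotopic to it. Suppose that $E$ has no critical value in $(0,L^2]$. Then $|\nabla E|$ is bounded away from zero on $\{r^2\leq E\leq L^2\}$, and the flow of $-\nabla E$, which preserves $P$, takes $P$ into $\{E<r^2\}$ in finite time. This deforms $\phi$ into a family of loops of length less than $r$. Such a family is homotopic to the family of its base points, a contradiction.
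\end{proof}

\subsection{Horizontal families}
We write $e^{tX}$ for the flow of a vector field $X$.

\begin{lemma}\label{lem:paths}
For every $\eta>0$ there are a neighborhood $U$ of the diagonal in $M\times M$ and a continuous map $\sigma:U\times[0,1]\to M$ such that each $\sigma(x,y,\cdot)$ is a piecewise smooth horizontal path from $x$ to $y$ of speed at most $\eta$.
\end{lemma}

\begin{proof}
For $s>0$ consider the $N=l^2$ vector fields $W_{ij}=(e^{-sX_j})_*X_i$. Their flows are
\be\label{eq:lasso}
e^{tW_{ij}}=e^{-sX_j}\circ e^{tX_i}\circ e^{sX_j}.
\ee
We have $W_{ii}=X_i$, and $(W_{ij}-X_i)/s\to[X_j,X_i]$ uniformly as $s\to0$. We can therefore fix $s\leq\eta/(3N)$ such that these fields span $TM$ at every point. Relabel them $W_1,\dots,W_N$.

For $v\in T_xM$ let $\tau(v)\in\R^N$ be the solution of least norm of $\sum_a\tau_aW_a(x)=v$. The map $\tau$ is smooth on $TM$ and linear on the fibers. Define
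\[
\Phi:TM\to M\times M,\qquad \Phi(v)=\big(x,\ e^{\tau_N(v)W_N}\circ\dots\circ e^{\tau_1(v)W_1}(x)\big).
\]
Then $\Phi(0_x)=(x,x)$, and the derivative of $\Phi$ at $0_x$ along the fiber is $v\mapsto(0,v)$. By the inverse function theorem, $\Phi$ is a diffeomorphism from a neighborhood of the zero section, on which we may assume $|\tau|\leq s$, onto a neighborhood $U$ of the diagonal.

By \eqref{eq:lasso}, for $(x,y)\in U$ we reach $y$ from $x$ by following a fixed sequence of $3N$ of the fields $X_i$, for times which depend smoothly on $(x,y)$ and are at most $s$ in absolute value. Let $\sigma(x,y,\cdot)$ run through each of these arcs in time $1/(3N)$. Its speed is at most $3Ns\leq\eta$.
\end{proof}

\begin{prop}\label{prop:horizontal}
There exist $L>0$ and an essential family whose loops are piecewise smooth, horizontal and of speed at most $L$.
\end{prop}

\begin{proof}
Extend $g$ to a riemannian metric with injectivity radius $r$, and apply Lemma \ref{lem:paths} with $\eta=r/2$. Let $\phi$ be given by Lemma \ref{lem:essential}. By uniform continuity there is an integer $m$ such that, whenever $|t-t'|\leq1/m$, the points $\phi(\theta,t)$ and $\phi(\theta,t')$ form a pair in $U$ and are at distance less than $\eta$. For $0\leq j<m$ and $t\in[0,1]$ set
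\[
\psi\Big(\theta,\frac{j+t}{m}\Big)=\sigma\Big(\phi\Big(\theta,\frac jm\Big),\ \phi\Big(\theta,\frac{j+1}m\Big),\ t\Big).
\]
This is a family of horizontal loops of speed at most $L=m\eta$. Its pointwise distance from $\phi$ is less than $2\eta=r$, so it is homotopic to $\phi$ and hence essential.
\end{proof}

\section{The contact case}\label{sec:contact}

\subsection{The approximating flows}
Until the end of Section \ref{sec:estimate} we assume that $M$ is compact and connected and that $\Delta=\ker\alpha$ for a contact form $\alpha$. The Reeb field $R$ is defined by $\alpha(R)=1$ and $i_Rd\alpha=0$. For $\eps\in[0,1]$ let
\[
H_\eps=\frac12\big(|\lambda|_\Delta^2+\eps h_R^2\big)=\frac12\Big(\sum_{i=1}^lh_{X_i}^2+\eps h_R^2\Big).
\]
Thus $H_0=H$, while for $\eps>0$ this is the Hamiltonian of the riemannian metric $g_\eps$ described in the introduction. An \emph{$\eps$-orbit} is a trajectory $\lambda(t)$ of $H_\eps$ on the level $\{H_\eps=\frac12\}$, and we denote its projection to $M$ by $\gamma(t)$. For $\eps>0$, the unit speed closed geodesics of $g_\eps$ are exactly the projections of the periodic $\eps$-orbits. On every $\eps$-orbit
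\be\label{eq:level}
|\lambda|_\Delta\leq1,\qquad \eps h_R^2\leq1,\qquad \eps|h_R|\leq1 .
\ee
Hamilton's equations give, for every vector field $Y$,
\be\label{eq:hamilton}
\dot\gamma=\sum_ih_{X_i}X_i+\eps h_RR,\qquad
\frac{d}{dt}h_Y=\sum_ih_{X_i}h_{[X_i,Y]}+\eps h_Rh_{[R,Y]},
\ee
where $[X,Y]=dY(X)-dX(Y)$ in coordinates. We will apply \eqref{eq:hamilton} to \emph{contact} vector fields, that is, fields $Y$ such that $\mathcal L_Y\alpha$ vanishes on $\Delta$. For these the brackets $[X_i,Y]$ are horizontal, since $\alpha([X_i,Y])=(\mathcal L_Y\alpha)(X_i)=0$.

\subsection{The momentum estimate}\label{sec:estimate}
We first show that periodic orbits cannot have small diameter.

\begin{lemma}\label{lem:small}
Every point $p\in M$ has a neighborhood which does not contain the projection of any periodic $\eps$-orbit, for any $\eps\in[0,1]$.
\end{lemma}

\begin{proof}
By Darboux's theorem \cite[Theorem 2.5.1]{Geiges} there are coordinates centered at $p$ in which $\alpha=dz+\sum_jx_j\,dy_j$, and hence $R=\partial_z$. The dilation field
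\[
Z=\sum_{j=1}^n\big(x_j\partial_{x_j}+y_j\partial_{y_j}\big)+2z\,\partial_z
\]
satisfies $\mathcal L_Z\alpha=2\alpha$ and $[R,Z]=2R$. In particular the fields $V_i=[X_i,Z]-X_i$ are horizontal. They vanish at $p$, because $Z(p)=0$ and $d_pZ$ is the identity on $\Delta_p=\ker dz$. Choose a neighborhood of $p$ on which $\sum_i|V_i|^2\leq\frac14$. As long as $\gamma$ stays in it, \eqref{eq:hamilton} and the Cauchy--Schwarz inequality give
\[
\frac d{dt}h_Z=|\lambda|_\Delta^2+\sum_ih_{X_i}h_{V_i}+2\eps h_R^2\ \geq\ \frac12|\lambda|_\Delta^2+2\eps h_R^2\ \geq\ \frac12 .
\]
So $h_Z$ is strictly increasing and the orbit is not periodic.
\end{proof}

Next we show that an orbit with large momentum remains close to its starting point.

\begin{lemma}\label{lem:slow}
For every $f\in C^\infty(M)$ there is a constant $C_f$ such that, for all $\eps\in[0,1]$, all $\eps$-orbits and all $t\geq0$,
\[
|h_R(\lambda(0))|\cdot|f(\gamma(t))-f(\gamma(0))|\leq C_f(1+t).
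\]
\end{lemma}

\begin{proof}
Since $d\alpha$ is non-degenerate on $\Delta$, there is a horizontal field $V$ such that $df+i_Vd\alpha$ vanishes on $\Delta$. By Cartan's formula $Y=fR+V$ is a contact vector field. Below, $C$ denotes constants independent of $\eps$ and of the orbit.

The fields $V$ and $[X_i,Y]$ are horizontal, so \eqref{eq:level} gives $|h_V|\leq C$ and $|h_{[X_i,Y]}|\leq C$. Splitting $[R,Y]$ along $\Delta\oplus\R R$ gives $|h_{[R,Y]}|\leq C(1+|h_R|)$. By \eqref{eq:hamilton} and \eqref{eq:level},
\[
\Big|\frac d{dt}h_Y\Big|\leq C+C\eps|h_R|\,(1+|h_R|)\leq 3C.
\]
Write $f_t=f(\gamma(t))$ and $\rho_t=h_R(\lambda(t))$. Since $h_Y=fh_R+h_V$, integration yields
\[
|f_t\rho_t-f_0\rho_0|\leq C(1+t).
\]
The same argument for the constant function $1$ yields $|\rho_t-\rho_0|\leq C(1+t)$. The lemma follows from the identity
\[
\rho_0(f_t-f_0)=(f_t\rho_t-f_0\rho_0)-f_t(\rho_t-\rho_0).\qedhere
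\]
\end{proof}

\begin{thm}\label{thm:estimate}
There are constants $c,C>0$ such that, for all $\eps\in[0,1]$, every $\eps$-orbit of period $T>0$ satisfies
\[
T\geq c\qquad\text{and}\qquad|h_R(\lambda(t))|\leq C(1+T)\quad\text{for all }t.
\]
\end{thm}

\begin{proof}
Embed $M$ in a euclidean space, with norm $\|\cdot\|$. Cover $M$ by the neighborhoods of Lemma \ref{lem:small}, and choose $\delta>0$ such that every ball of radius $\delta$ in $(M,\|\cdot\|)$ lies in one of them. For each $\eps$-orbit of period $T$ there is then a time $t\in[0,T]$ with
\[
\|\gamma(t)-\gamma(0)\|\geq\delta .
\]
By \eqref{eq:level} and \eqref{eq:hamilton} the speed $\|\dot\gamma\|$ is uniformly bounded, which gives $T\geq c$. Lemma \ref{lem:slow}, applied to the coordinate functions of the embedding, gives $\delta\,|h_R(\lambda(0))|\leq C'(1+T)$ for a uniform constant $C'$. As the origin of time is arbitrary, this proves the second bound.
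\end{proof}

\subsection{Passing to the limit}

\begin{thm}\label{thm:main}
On a compact contact sub-riemannian manifold the Hamiltonian $H$ has a periodic trajectory on the level $\{H=\frac12\}$. Its projection is a closed sub-riemannian geodesic.
\end{thm}

\begin{proof}
The pull-back of $\Delta$ to the double cover of its coorientations is the kernel of a contact form. Periodic trajectories for the pulled-back structure project to periodic trajectories of $H$ on the same level. Passing to a component of this cover, we may assume that $M$ is connected and $\Delta=\ker\alpha$.

Take the essential family and the constant $L$ of Proposition \ref{prop:horizontal}. The loops are horizontal, so they are $L$-Lipschitz for every metric $g_\eps$. Proposition \ref{prop:minmax}, applied to $g_{1/k}$ for $k\geq1$, provides a $\frac1k$-orbit $\lambda_k:\R\to T^*M$ of period $T_k\in(0,L]$. By Theorem \ref{thm:estimate} we have $T_k\in[c,L]$, and all the $\lambda_k$ lie in the compact set
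\[
Q=\big\{\lambda\in T^*M:\ |\lambda|_\Delta\leq1,\ |h_R(\lambda)|\leq C(1+L)\big\}.
\]
On $Q$ the functions $H_{1/k}$ and their Hamiltonian vector fields converge uniformly to those of $H$. By the Arzel\`a--Ascoli theorem, along a subsequence $T_k\to T\geq c$ and $\lambda_k$ converges locally uniformly to a trajectory $\lambda$ of $H$. This trajectory has period $T$ and satisfies $H(\lambda)=\frac12$. By Section \ref{sec:ham} its projection is a unit speed, and in particular non-constant, closed sub-riemannian geodesic.
\end{proof}

\end{document}
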